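# A Short Analysis of Learning in Polyhedral Games with Best-Response Oracles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study self-play in polyhedral games when each player can access its strategy set only through best responses. Chakrabarti, Farina, and Kroer showed that their algorithm AFW-ROMD, with logarithmically many best responses per round, has constant regret in zero-sum games and $O(T^{1/4})$ regret in general-sum games. In the zero-sum case they also obtained a $O(1/\sqrt T)$ best-iterate rate and a linear last-iterate rate. We give a short, self-contained proof of all four guarantees for the same algorithm. We absorb the optimistic correction into the regularizer, and the resulting function serves both as the potential and as the measure of its decrease. In the Euclidean case it is a squared distance, so the linear rate follows from metric subregularity by two triangle inequalities, with improved constants.

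## 1 Introduction

In many large games, a best response is much cheaper to compute than a projection onto a strategy set. This motivates learning dynamics built on a best-response oracle, or equivalently a *linear minimization oracle* (LMO). Follow the Perturbed Leader (Kalai and Vempala, 2005) and its optimistic version (Suggala and Netrapalli, 2020) are of this kind. Their guarantees give an $\epsilon'$-Nash equilibrium of a zero-sum game after $O(1/\epsilon'^2)$ oracle calls.

Chakrabarti, Farina, and Kroer (2024), henceforth CFK, lowered this count to $O(\frac1{\epsilon'}\log\frac1{\epsilon'})$ on polytopes. Their method, AFW-ROMD, runs reflected online mirror descent (ROMD) and solves each proximal problem approximately by away-step Frank-Wolfe (AFW).

Their proof contains two separate analyses. The first derives a regret bound by summation by parts. The second, for the linear rate, builds a new potential from extrapolated iterates and combines the optimality conditions of two consecutive rounds. We show that one inequality, derived from the stopping rule of a single round, replaces both.

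### 1.1 Contributions

We reprove the main theorem of CFK and its general-sum companion.

**Theorem 1** (Informal; full version in Theorems 3, 5 and 6). *Suppose both players of a zero-sum polyhedral game use AFW-ROMD. With $O(\log\frac1{\epsilon'})$ LMO calls per round, an $\epsilon'$-Nash equilibrium is reached by*

- *the average iterate, after $O(1/\epsilon')$ rounds;*
- *some iterate, within $O(1/\epsilon'^2)$ rounds;*
- *the last iterate, after $O(\log\frac1{\epsilon'})$ rounds.*

*Only the last statement involves a condition number of the payoff matrix.*

**Theorem 2** (Informal; full version in Theorem 4). *In a multiplayer polyhedral game, $O(\epsilon'^{-4/3})$ such rounds give an $\epsilon'$-coarse correlated equilibrium.*

We write each ROMD step as the minimization of the last loss plus a nonnegative function $\Phi^t$. Up to the oracle error, the potential $\Phi^t(\text{equilibrium})$ then falls by a constant fraction of $\Phi^t(\text{next iterate})$. The same function appears in both places, as it does for the proximal point method. The potential and its decrease can therefore be compared directly. Table 1 shows what this saves.

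| Guarantee | Proof in CFK | Proof here |
|---|---|---|
| Regret | Approximate prox lemma, summation by parts, RVU bound, social-regret theorem | Sum Lemma 1 |
| Best iterate | Path lengths over pairs of steps, approximate optimality lemma | Take the smallest term of that sum |
| Decrease of a potential | Second potential, extrapolated iterates, three optimality inequalities | Lemma 1 at an equilibrium |
| Contraction | Residual lemma, then a comparison of two different quadratic expressions | Two triangle inequalities for $\sqrt{\Phi^t}$ |

*Table 1: Ingredients of the two proofs.*

We also prove the two results that CFK import: the oracle complexity of AFW and the metric subregularity of polyhedral games. Beyond elementary convexity, we use only the minimax theorem.

Section 4 compares our bounds with the formal statements of CFK. It records two corrections to their detailed best-iterate statement, neither of which affects Theorem 1. Their lower bounds on facial distance are separate results and are not needed here.

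### 1.2 Related Work

**Reflected and optimistic methods.** The closest earlier argument is that of Malitsky and Tam (2020, Proposition 2.3 and Lemma 2.4) for exact Euclidean steps. Jiang and Mokhtari (2022) treat Bregman steps. The cross term in our potential comes from this line of work, and Lemma 1 is an inexact, regrouped form of the underlying inequality. Malitsky and Tam split the remaining cross term by Young's inequality, carry the previous step length in the potential, and obtain a linear rate under strong monotonicity. Our contribution is to leave that term intact and complete the square, so that the potential and its decrease are values of one squared distance. The center of that square is the auxiliary iterate of optimistic gradient descent in Hsieh et al. (2019). Mokhtari et al. (2020) interpret optimism as an approximate proximal point step.

**Learning in games.** Cancelling prediction errors against the players' movement, and using stability to get $O(T^{1/4})$ regret, are arguments from Syrgkanis et al. (2015). Anagnostides et al. (2022) derive best-iterate rates from nonnegative social regret.

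**Error bounds.** Tseng (1995), Gilpin et al. (2012) and Wei et al. (2021) obtain linear rates from error bounds. For the proximal point method, see Leventhal (2009) and, recently, Alcantara (2026). Like CFK, we apply the error bound at the exact solution of the proximal problem.

**Frank-Wolfe methods.** Lan and Zhou (2016) solve proximal problems up to a prescribed Wolfe gap. The global linear rate of AFW is due to Lacoste-Julien and Jaggi (2015). Appendix A follows their step counting and the longest-segment argument of Peña and Rodríguez (2019), with a direct perturbation in place of linear programming duality.

## 2 Notation and Preliminaries

All norms are Euclidean. The index $i\in[N]$ refers to a player, and we omit it when discussing a single player.

### 2.1 Online Linear Optimization

Player $i$ has a polytope $\mathcal X_i$ of diameter $D_i>0$ and a step size $\eta_i>0$. Its regularizer $\varphi_i$ is 1-strongly convex and $L_i$-smooth on $\mathcal X_i$, so $L_i\ge1$. We write $\mathcal D_{\varphi_i}(x\|x')$ for the Bregman divergence and $\Omega_i$ for its maximum on $\mathcal X_i\times\mathcal X_i$.

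In round $t\ge1$ the player chooses $x_i^t$ and observes a loss vector $\ell_i^t$. Its regret is
$$\mathrm{Reg}_i^T=\max_{x\in\mathcal X_i}\sum_{t=1}^T\langle \ell_i^t,x_i^t-x\rangle .$$
We use the constants
$$\eta_{\max}=\max_i\eta_i,\qquad H=\sum_i\frac1{\eta_i},\qquad B=\sum_i\frac{\Omega_i+2}{\eta_i}.$$

### 2.2 Game-Theoretic Notions

A polyhedral game has $N\ge2$ players with multilinear utilities $u_i$ on $\mathcal Z=\prod_i\mathcal X_i$. Let $F_i=-\nabla_{x_i}u_i$ and $F=(F_1,\dots,F_N)$. In self-play, $\ell_i^t=F_i(z^t)$ for $t\ge1$, where $z^t=(x_1^t,\dots,x_N^t)$. As in CFK, utilities are scaled so that
$$\|F_i(z)\|\le1,\qquad \|F_i(z)-F_i(z')\|\le\sum_{j\ne i}\|x_j-x_j'\|. \tag{1}$$
By Cauchy-Schwarz, $F$ is then $(N-1)$-Lipschitz.

A profile $z$ is an *$\epsilon'$-Nash equilibrium* if, for every $i$,
$$\mathrm{gap}_i(z):=\max_{x\in\mathcal X_i}\langle F_i(z),x_i-x\rangle\le\epsilon'.$$
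A distribution over profiles is an *$\epsilon'$-coarse correlated equilibrium* (CCE) if no fixed deviation gains a player more than $\epsilon'$ in expectation. The uniform distribution on $z^1,\dots,z^T$ is therefore a $(\max_i\mathrm{Reg}_i^T/T)$-CCE. We always take $\epsilon'\in(0,1)$.

In the two-player zero-sum game $\min_x\max_y\langle Ax,y\rangle$, the map $F(x,y)=(A^\top y,-Ax)$ is linear and skew-symmetric. The duality gap is
$$\xi(z)=\mathrm{gap}_1(z)+\mathrm{gap}_2(z)=\max_{z'\in\mathcal Z}\langle F(z),z-z'\rangle=\max_{z'\in\mathcal Z}\langle F(z'),z\rangle .$$
Its zero set $\mathcal Z^*$ is convex, and it is nonempty by the minimax theorem. Let $\bar z^T$ be the average of $z^1,\dots,z^T$. For $z\in\mathcal Z$ and $z^*\in\mathcal Z^*$, skew-symmetry gives
$$\mathrm{Reg}_1^T+\mathrm{Reg}_2^T=T\,\xi(\bar z^T)\ge0,\qquad \langle F(z),z-z^*\rangle=\langle F(z^*),z-z^*\rangle\ge0. \tag{2}$$

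### 2.3 Saddle-Point Metric Subregularity

The linear rate depends on the same constant $\nu$ as in Wei et al. (2021) and CFK. Appendix B proves that it exists.

**Proposition 1.** *Every two-player zero-sum polyhedral game has a constant $\nu>0$ such that, for all $z\in\mathcal Z\setminus\mathcal Z^*$,*
$$\sup_{z'\in\mathcal Z\setminus\{z\}}\frac{\langle F(z),z-z'\rangle}{\|z-z'\|}\ge\nu\operatorname{dist}(z,\mathcal Z^*). \tag{SP-MS}$$

### 2.4 Frank-Wolfe and Facial Distance

An LMO for $\mathcal X$ returns a vertex minimizing a given linear function. The *Wolfe gap* of $f$ at $x$ is $\max_{x'\in\mathcal X}\langle\nabla f(x),x-x'\rangle$. The *facial distance* $\delta$ of $\mathcal X$ is the minimum of $\operatorname{dist}(\mathcal F,\operatorname{conv}(\operatorname{Vert}(\mathcal X)\setminus\mathcal F))$ over nonempty proper faces $\mathcal F$. Appendix A describes AFW and proves the following bound.

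**Proposition 2.** *Let $f$ be 1-strongly convex and $L$-smooth on $\mathcal X$. Started at a vertex, AFW returns a point of Wolfe gap at most $\epsilon$ after $O(Q(\epsilon))$ LMO calls, where*
$$Q(\epsilon)=\frac{LD^2}{\delta^2}\log\Big(2+\frac{LD^2}{\epsilon}\Big).$$
*The point is a convex combination of $O(Q(\epsilon))$ vertices.*

We write $Q_i$ for this function with the parameters of Player $i$.

## 3 Approximate Reflected Online Mirror Descent via a Single Potential

In this section we introduce the potential and state its consequences. The proofs are in Appendices C and D.

> **Algorithm 1: AFW-ROMD (CFK), for one player**
>
> **Data:** $\mathcal X$, $\varphi$, $\eta$, tolerances $\epsilon_1,\epsilon_2,\ldots>0$, a point $x^0\in\mathcal X$, and $\ell^0=\ell^{-1}=0$.
>
> For $t=0,1,\dots$:
> 1. Run AFW on $f_t(x)=\eta\langle2\ell^t-\ell^{t-1},x\rangle+\mathcal D_\varphi(x\|x^t)$ until the Wolfe gap is at most $\epsilon_{t+1}$.
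> 2. Play the output $x^{t+1}$ and observe $\ell^{t+1}$.

Let $e^t=\eta(\ell^t-\ell^{t-1})$ be the scaled prediction error, and define
$$\Phi^t(x)=\mathcal D_\varphi(x\|x^t)+\langle e^t,x-x^t\rangle+2\|e^t\|^2. \tag{3}$$
Up to a constant, $f_t=\eta\langle\ell^t,\cdot\rangle+\Phi^t$. The stopping rule thus reads
$$\langle\eta\ell^t+\nabla\Phi^t(x^{t+1}),\,x^{t+1}-x\rangle\le\epsilon_{t+1}\qquad\text{for all }x\in\mathcal X, \tag{4}$$
where $\nabla\Phi^t(x^{t+1})=\nabla\varphi(x^{t+1})-\nabla\varphi(x^t)+e^t$. With $a=x-x^t$, strong convexity gives
$$\Phi^t(x)\ \ge\ \tfrac12\|a+e^t\|^2+\tfrac32\|e^t\|^2\ =\ \tfrac38\|a\|^2+\tfrac18\|a+4e^t\|^2, \tag{5}$$
with equality for $\varphi=\frac12\|\cdot\|^2$.

**Lemma 1.** *For any losses, any $t\ge0$ and any $x\in\mathcal X$,*
$$\eta\langle\ell^{t+1},x^{t+1}-x\rangle+\Phi^{t+1}(x)\ \le\ \Phi^t(x)-\Phi^t(x^{t+1})+2\|e^{t+1}\|^2+\epsilon_{t+1}.$$

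In self-play, $\Phi^t(x^{t+1})$ absorbs the term $2\|e^{t+1}\|^2$ after summing over players, provided that
$$\eta_{\max}\le\frac1{2\sqrt2\,(N-1)}. \tag{6}$$

**Theorem 3.** *Assume (6) and let $\epsilon_t=1/t^2$. Then $\sum_i\mathrm{Reg}_i^T\le B$ for all $T$. In a two-player zero-sum game, also $\mathrm{Reg}_i^T\le3B$, and $\bar z^T$ is an $\epsilon'$-Nash equilibrium for $T=\lceil B/\epsilon'\rceil$. Player $i$ makes $O(Q_i(t^{-2}))$ LMO calls in round $t$, for a total of*
$$O\Big(T\,\frac{L_iD_i^2}{\delta_i^2}\log(2+L_iD_iT)\Big). \tag{7}$$

**Theorem 4.** *In any $N$-player polyhedral game, let $\eta_i=T^{-1/4}$ and $\epsilon_t=1/t^2$. Then $\mathrm{Reg}_i^T=O((\Omega_i+N^2)T^{1/4})$. Hence $T=O(\epsilon'^{-4/3})$ rounds give an $\epsilon'$-CCE, at the oracle cost (7).*

### 3.1 Last-Iterate Convergence

The first result applies whenever social regret is nonnegative. By (2), this includes two-player zero-sum games.

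**Theorem 5.** *Assume (6), let $\epsilon_t=\epsilon$, and suppose that $T\ge2$ and $\sum_i\mathrm{Reg}_i^T\ge0$. Then there is $t\in[T]$ such that, for all $i$,*
$$\mathrm{gap}_i(z^t)\le\frac\epsilon{\eta_i}+8L_iD_i\sqrt{\frac{B/T+\epsilon H}{\eta_i}}. \tag{8}$$
*In particular, let $\Lambda=\max_i\max\{1,L_iD_i\}/\eta_i$. For a suitable $\epsilon$, an $\epsilon'$-Nash equilibrium is played within $O(\eta_{\max}B\Lambda^2/\epsilon'^2)$ rounds. Each round costs Player $i$ at most $O\big(\frac{L_iD_i^2}{\delta_i^2}\log\frac{\Lambda}{\epsilon'}\big)$ LMO calls.*

With Euclidean regularizers, (5) expresses $\Phi^t$ as a squared distance. This gives the linear rate.

**Theorem 6.** *In a two-player zero-sum polyhedral game, let $\varphi_i=\frac12\|\cdot\|^2$, $\eta_i=\eta\le\frac14$ and $\epsilon_t=\epsilon$. Put $\kappa=1+\frac4{3\eta\nu}$. For all $t\ge2$,*
$$\operatorname{dist}(z^t,\mathcal Z^*)^2\le\frac32\Big(1-\frac1{3\kappa^2}\Big)^{t-2}\operatorname{dist}(z^1,\mathcal Z^*)^2+22\kappa^2\epsilon. \tag{9}$$
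*If $\epsilon=(\epsilon'/(10\kappa))^2$, then $z^t$ is an $\epsilon'$-Nash equilibrium for every $t\ge2+6\kappa^2\log(3\kappa/\epsilon')$. Player $i$ makes $O(Q_i(\epsilon))$ LMO calls per round, and each of its iterates is supported on $O(Q_i(\epsilon))$ vertices.*

## 4 Comparison of Bounds and Discussion

**Average iterates.** Theorems 3 and 4 give the iteration and oracle counts stated by CFK.

**Linear rate.** Let $C_1=2(1+4\eta^2\nu^2/25)$ and $C_2=\min\{\frac12,\eta^2\nu^2/25\}$. Under the hypotheses of Theorem 6, CFK state
$$\operatorname{dist}(z^t,\mathcal Z^*)^2\le2\Big(1+\frac{C_2}4\Big)^{-t}\operatorname{dist}(z^1,\mathcal Z^*)^2+\frac{48+C_1}{C_2}\,\epsilon .$$
This is trivial for $t=1$ and follows from (9) for $t\ge2$. Indeed, $\kappa\sqrt{C_2}\le\frac1{\sqrt2}+\frac4{15}<1$. Hence $\kappa^2\le1/C_2$ and $1-\frac1{3\kappa^2}\le(1+\frac{C_2}4)^{-1}$, while $\frac32(1+\frac{C_2}4)^2\le\frac32(\frac98)^2<2$. Their oracle and support bounds also follow from $\kappa^2\le1/C_2$.

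**Best iterate.** CFK state the oracle count of Theorem 5 with $\alpha=\max_i\alpha_i$ in place of $\Lambda$, where
$$\alpha_i=1+\frac{1+2\Omega_i(L_i+N-1)}{\eta_i}.$$
Their proof bounds distances in $\mathcal X_i$ by $\Omega_i$, which presumes $D_i\le\Omega_i$. In that case $\Lambda\le\alpha$. Since $2\Omega_i\ge D_i^2$, we also have $\Lambda\le\alpha$ for Euclidean regularizers, and whenever all $D_i\ge1$, as in normal-form and extensive-form games.

We depart from their detailed best-iterate statement in two respects.

1. We do not reproduce its numerical constants. Its proof applies a regret bound for tolerances $1/t^2$ to a constant tolerance, and so omits the term $\epsilon H$ in (8). We keep this term and use a smaller tolerance, which leaves the order of the oracle count unchanged.
2. It is also asserted for oracles that control only the objective value of the proximal problem. That extension is false at the stated accuracy. Appendix E gives a counterexample and derives the guarantees that do hold for such oracles. AFW-ROMD is unaffected, because AFW controls the Wolfe gap.

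## 5 Conclusions

The regret, best-iterate and last-iterate guarantees of AFW-ROMD all follow from Lemma 1. Summing it bounds regret, and the smallest term of the sum identifies a good iterate. Evaluating it at an equilibrium gives a contraction under metric subregularity.

## References

- J. H. Alcantara. Degenerate preconditioned proximal point algorithms as forward methods for nonmonotone inclusions. arXiv:2611.20523, 2026.
- I. Anagnostides, I. Panageas, G. Farina, and T. Sandholm. On last-iterate convergence beyond zero-sum games. *ICML*, 2022.
- D. Chakrabarti, G. Farina, and C. Kroer. Efficient learning in polyhedral games via best-response oracles. *AAAI*, 2024. We refer to the version arXiv:2312.03696.
- A. Gilpin, J. Peña, and T. Sandholm. First-order algorithm with $O(\ln(1/\epsilon))$ convergence for $\epsilon$-equilibrium in two-person zero-sum games. *Mathematical Programming*, 2012.
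- A. J. Hoffman. On approximate solutions of systems of linear inequalities. *Journal of Research of the National Bureau of Standards*, 1952.
- Y.-G. Hsieh, F. Iutzeler, J. Malick, and P. Mertikopoulos. On the convergence of single-call stochastic extra-gradient methods. *NeurIPS*, 2019.
- R. Jiang and A. Mokhtari. Generalized optimistic methods for convex-concave saddle point problems. arXiv:2202.09674, 2022.
- A. Kalai and S. Vempala. Efficient algorithms for online decision problems. *Journal of Computer and System Sciences*, 2005.
- S. Lacoste-Julien and M. Jaggi. On the global linear convergence of Frank-Wolfe optimization variants. *NeurIPS*, 2015.
- G. Lan and Y. Zhou. Conditional gradient sliding for convex optimization. *SIAM Journal on Optimization*, 2016.
- D. Leventhal. Metric subregularity and the proximal point method. *Journal of Mathematical Analysis and Applications*, 2009.
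- Y. Malitsky and M. K. Tam. A forward-backward splitting method for monotone inclusions without cocoercivity. *SIAM Journal on Optimization*, 2020.
- A. Mokhtari, A. Ozdaglar, and S. Pattathil. A unified analysis of extra-gradient and optimistic gradient methods for saddle point problems: Proximal point approach. *AISTATS*, 2020.
- J. Peña and D. Rodríguez. Polytope conditioning and linear convergence of the Frank-Wolfe algorithm. *Mathematics of Operations Research*, 2019.
- A. S. Suggala and P. Netrapalli. Follow the perturbed leader: Optimism and fast parallel algorithms for smooth minimax games. *NeurIPS*, 2020.
- V. Syrgkanis, A. Agarwal, H. Luo, and R. E. Schapire. Fast convergence of regularized learning in games. *NeurIPS*, 2015.
- P. Tseng. On linear convergence of iterative methods for the variational inequality problem. *Journal of Computational and Applied Mathematics*, 1995.
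- C.-Y. Wei, C.-W. Lee, M. Zhang, and H. Luo. Linear last-iterate convergence in constrained saddle-point optimization. *ICLR*, 2021.

## A Away-step Frank-Wolfe Pseudocode and Proof

> **Algorithm 2: AFW with tolerance $\epsilon$**
>
> Start at a vertex. Maintain $x=\sum_{v\in\mathcal S}w_vv$, a convex combination of vertices with positive weights. Repeat:
> 1. Let $g=\nabla f(x)$, $s=\mathrm{LMO}(g)$ and $W=\langle g,x-s\rangle$. If $W\le\epsilon$, return $x$.
> 2. Let $v_A$ maximize $\langle g,\cdot\rangle$ over $\mathcal S$, and let $\sigma=\max\{W,\langle g,v_A-x\rangle\}$.
> 3. If $\sigma=W$, take $d=s-x$ and $\bar\gamma=1$ (a *forward step*). Otherwise take $d=x-v_A$ and $\bar\gamma=w_{v_A}/(1-w_{v_A})$ (an *away step*).
> 4. Move to $x+\gamma d$, where $\gamma=\min\{\bar\gamma,\sigma/(L\|d\|^2)\}$, and update the weights and $\mathcal S$.

*Proof of Proposition 2.* Let $x^*$ minimize $f$, and let $h=f(x)-f(x^*)$. Convexity gives $h\le W\le\sigma$. We first show that $h\le2\sigma^2/\delta^2$, assuming $x\ne x^*$.

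Choose $p\in\operatorname{conv}\mathcal S$ and $q\in\mathcal X$ such that $p-q=\lambda(x-x^*)$ with $\lambda$ as large as possible. The maximum exists by compactness, and $\lambda\ge1$. Let $\mathcal F$ be the face containing $q$ in its relative interior.

Suppose a representation of $p$ puts positive weight on some $v\in\mathcal S\cap\mathcal F$. For small $\beta>0$, the points $p+\beta(p-v)\in\operatorname{conv}\mathcal S$ and $q+\beta(q-v)\in\mathcal F$ differ by $(1+\beta)(p-q)$, contradicting maximality. So $p\in\operatorname{conv}(\operatorname{Vert}(\mathcal X)\setminus\mathcal F)$, the face $\mathcal F$ is proper, and $\lambda\|x-x^*\|\ge\delta$. Since $\langle g,p-q\rangle\le\langle g,v_A-s\rangle\le2\sigma$, strong convexity yields
$$h\le\langle g,x-x^*\rangle-\tfrac12\|x-x^*\|^2\le\frac{2\sigma}\delta\|x-x^*\|-\tfrac12\|x-x^*\|^2\le\frac{2\sigma^2}{\delta^2}.$$

We now count steps. By smoothness, each step lowers $f$ by at least $\gamma\sigma/2$. Call an away step with $\gamma=\bar\gamma$ a *drop*. Every other step lowers $f$ by at least
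$$\tfrac12\min\Big\{\sigma,\frac{\sigma^2}{LD^2}\Big\}\ge\frac{\delta^2}{4LD^2}\,h .$$
As $\sigma>\epsilon$, such a step can occur only while $h\ge\frac12\min\{\epsilon,\epsilon^2/(LD^2)\}$.

The first step is a forward step, and it minimizes the smoothness upper bound over $\gamma\in[0,1]$. Comparing with $\gamma=1$ shows that $h\le LD^2/2$ afterwards. Hence there are $O(Q(\epsilon))$ steps other than drops. Each adds at most one vertex to $\mathcal S$, and each drop removes one. The number of drops and the size of $\mathcal S$ are therefore also $O(Q(\epsilon))$. ∎

## B Metric Subregularity Proof

This is a special case of the error bound of Hoffman (1952), and it has a direct proof.

*Proof of Proposition 1.* The function $\xi$ is a maximum of finitely many linear functions. So $\mathcal Z$ is a finite union of polytopes on each of which $\xi$ is linear. Since $\xi>0$ outside $\mathcal Z^*$, there is $\mu>0$ with $\xi\ge\mu\operatorname{dist}(\cdot,\mathcal Z^*)$ at the finitely many vertices of these polytopes. Convexity of the distance extends the inequality to all of $\mathcal Z$. Take $\nu=\mu/\operatorname{diam}\mathcal Z$. ∎

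## C Approximate ROMD Proofs

*Proof of Lemma 1.* The function $\Phi^t-\varphi$ is affine. Using this, then (4), and then $\eta\ell^t=\eta\ell^{t+1}-e^{t+1}$,
$$
\begin{aligned}
\Phi^t(x)-\Phi^t(x^{t+1})&=\mathcal D_\varphi(x\|x^{t+1})+\langle\nabla\Phi^t(x^{t+1}),x-x^{t+1}\rangle\\
&\ge\mathcal D_\varphi(x\|x^{t+1})+\eta\langle\ell^t,x^{t+1}-x\rangle-\epsilon_{t+1}\\
&=\Phi^{t+1}(x)-2\|e^{t+1}\|^2+\eta\langle\ell^{t+1},x^{t+1}-x\rangle-\epsilon_{t+1}.\qquad\blacksquare
\end{aligned}
$$

Sum Lemma 1 over $t=0,\dots,T-1$. Since $\Phi_i^0\le\Omega_i$, $\Phi_i^t\ge0$ and $\|e_i^1\|\le\eta_i$,
$$\eta_i\mathrm{Reg}_i^T\le\Omega_i+2\eta_i^2+\sum_{t=1}^T\epsilon_t+\sum_{t=1}^{T-1}\Big(2\|e_i^{t+1}\|^2-\Phi_i^t(x_i^{t+1})\Big). \tag{10}$$
Let $R_t=\sum_i\Phi_i^t(x_i^{t+1})/\eta_i$. By (5), $\|z^{t+1}-z^t\|^2\le\frac83\eta_{\max}R_t$. Under (6), the Lipschitz bound on $F$ therefore gives, for $t\ge1$,
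$$\sum_i\frac{2\|e_i^{t+1}\|^2}{\eta_i}\le2\eta_{\max}(N-1)^2\|z^{t+1}-z^t\|^2\le\tfrac23R_t. \tag{11}$$
Dividing (10) by $\eta_i$ and summing over players, we obtain
$$\sum_i\mathrm{Reg}_i^T+\frac13\sum_{t=1}^{T-1}R_t\le\sum_i\frac{\Omega_i+1/4}{\eta_i}+H\sum_{t=1}^T\epsilon_t. \tag{12}$$

*Proof of Theorem 3.* Since $\sum_t t^{-2}<7/4$, the right side of (12) is at most $B$. In the zero-sum case, (2) then gives $\xi(\bar z^T)\le B/T$ and $\sum_tR_t\le3B$. By (10) and (11), $\mathrm{Reg}_i^T\le B+\frac23\sum_tR_t\le3B$. The oracle count is Proposition 2 applied to $f_t$. ∎

*Proof of Theorem 4.* Let $\eta=T^{-1/4}$ and $d=x_j^{t+1}-x_j^t$. Taking $x=x_j^t$ in (4) gives $\|d\|^2\le3\eta\|d\|+\epsilon_{t+1}$, so $\|d\|^2\le9\eta^2+2\epsilon_{t+1}$. By (1), for $t\ge1$,
$$\|e_i^{t+1}\|^2\le\eta^2(N-1)^2(9\eta^2+2\epsilon_{t+1}).$$
Inequality (10), which does not require (6), now yields
$$\mathrm{Reg}_i^T\le\frac{\Omega_i+4}\eta+2\eta(N-1)^2(9\eta^2T+4)=O\big((\Omega_i+N^2)T^{1/4}\big).\qquad\blacksquare$$

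## D Last-Iterate Results

*Proof of Theorem 5.* By (12), some $t\in[T-1]$ satisfies
$$R_t\le\frac{3(B+T\epsilon H)}{T-1}\le6(B/T+\epsilon H).$$
Put $b_i=\sqrt{\eta_i(B/T+\epsilon H)}$. By (5) and (11),
$$\|x_i^{t+1}-x_i^t\|\le4b_i,\qquad\|e_i^t\|\le2b_i,\qquad\|e_i^{t+1}\|\le2b_i .$$
Substituting $\eta_i\ell_i^t=\eta_i\ell_i^{t+1}-e_i^{t+1}$ in (4) gives
$$\eta_i\,\mathrm{gap}_i(z^{t+1})\le\epsilon+D_i\big(L_i\|x_i^{t+1}-x_i^t\|+\|e_i^t\|+\|e_i^{t+1}\|\big)\le\epsilon+8L_iD_ib_i .$$
This is (8) for the iterate $z^{t+1}$.

For the last claim, let $\omega=\epsilon'/(13\Lambda)$, $\epsilon=\omega^2/(\eta_{\max}H)$ and $T=\lceil\eta_{\max}B/\omega^2\rceil$. The right side of (8) is then at most $(1+8\sqrt2)\Lambda\omega\le\epsilon'$. By (6), $\eta_{\max}H\le N\eta_{\max}\Lambda\le\Lambda$. Also $L_iD_i^2\le\Lambda^2$, so the logarithm in $Q_i(\epsilon)$ is $O(\log(\Lambda/\epsilon'))$. ∎

*Proof of Theorem 6.* Let $e^t=(e_1^t,e_2^t)$, and define
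$$\rho_t(z)=\sqrt{\|z-z^t+e^t\|^2+3\|e^t\|^2},\qquad\theta_t=\min_{z\in\mathcal Z^*}\rho_t(z).$$
The value $\rho_t(z)$ is the distance from $(z,0)$ to $(z^t-e^t,\sqrt3\,e^t)$, so $\rho_t$ is 1-Lipschitz. By (5),
$$\rho_t(z)^2=2\sum_i\Phi_i^t(x_i),\qquad\|z-z^t\|^2\le\tfrac43\rho_t(z)^2 .$$

*Decrease.* Fix $t\ge1$. Then $4\|e^{t+1}\|^2\le\frac14\|z^{t+1}-z^t\|^2\le\frac13\rho_t(z^{t+1})^2$. Sum Lemma 1 over both players at the equilibrium attaining $\theta_t$. The loss term is nonnegative by (2), so
$$\theta_{t+1}^2\le\theta_t^2-\tfrac23\rho_t(z^{t+1})^2+4\epsilon. \tag{13}$$

*Contraction.* Let $p\in\mathcal Z$ be the pair of exact minimizers of the players' objectives $f_t$, and let $v=p-z^t+e^t$. Optimality means
$$\langle\eta F(z^t)+v,\,p-z\rangle\le0\qquad\text{for all }z\in\mathcal Z. \tag{14}$$
Adding (14) at $z=z^{t+1}$ to both players' inequalities (4) at $p$ gives $\|p-z^{t+1}\|^2\le2\epsilon$. From (14) we also get
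$$\eta\langle F(p),p-z\rangle\le\big(\eta\|p-z^t\|+\|v\|\big)\|p-z\|\le\tfrac43\rho_t(p)\,\|p-z\| .$$
By (SP-MS), $\operatorname{dist}(p,\mathcal Z^*)\le(\kappa-1)\rho_t(p)$. Two triangle inequalities now give
$$\theta_t\le\rho_t(p)+\operatorname{dist}(p,\mathcal Z^*)\le\kappa\rho_t(p)\le\kappa\big(\rho_t(z^{t+1})+\sqrt{2\epsilon}\big).$$
Thus $\rho_t(z^{t+1})^2\ge\theta_t^2/(2\kappa^2)-2\epsilon$, and (13) becomes
$$\theta_{t+1}^2-16\kappa^2\epsilon\le\Big(1-\frac1{3\kappa^2}\Big)\big(\theta_t^2-16\kappa^2\epsilon\big). \tag{15}$$

*Initial value.* Inequality (15) is already the linear rate. It remains to express the prefactor through $r=\operatorname{dist}(z^1,\mathcal Z^*)$. Let $z^*\in\mathcal Z^*$ attain this distance, and put $a=z^*-z^2$, $d=z^2-z^1$ and $e=e^2$.

Because $\ell^0=0$, we have $\eta F(z^1)+e^1=2\eta F(z^2)-2e$. So (4) at $t=1$ and (2) give $\langle d,a\rangle\ge2\langle e,a\rangle-2\epsilon$. Using $r=\|a+d\|$ and $\|d\|\ge4\|e\|$,
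$$\tfrac98(r^2+4\epsilon)\ge\tfrac98\big(\|a\|^2+4\langle e,a\rangle+16\|e\|^2\big)=\rho_2(z^*)^2+\tfrac18\|a+10e\|^2+\tfrac32\|e\|^2 .$$
Hence $\theta_2^2-16\kappa^2\epsilon\le\frac98r^2$. Iterating (15) and using $\operatorname{dist}(z^t,\mathcal Z^*)^2\le\frac43\theta_t^2$ proves (9).

*Complexity.* On $\mathcal Z$ we have $\|F\|\le\sqrt2$. So $\xi$ is $\sqrt2$-Lipschitz, and (SP-MS) gives $r\le\sqrt2/\nu\le\kappa$. By (9),
$$\xi(z^t)^2\le3\kappa^2\exp\Big(-\frac{t-2}{3\kappa^2}\Big)+44\kappa^2\epsilon,$$
which is at most $\epsilon'^2$ for the stated $t$ and $\epsilon$. Proposition 2 gives the oracle and support bounds. ∎

## E Oracles That Control Only the Objective Value

This appendix is not needed for Theorems 1 and 2.

Suppose an oracle returns $x$ with $f_t(x)\le\min f_t+\tau$, and let $W$ be the Wolfe gap at $x$. A forward step from $x$ would lower $f_t$ by at least $\frac12\min\{W,W^2/(LD^2)\}$. Therefore
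$$W\le\max\{2\tau,\ D\sqrt{2L\tau}\}.$$
Our iteration bounds use AFW only through (4). They thus hold for any such oracle, with this quantity as the tolerance. In particular, a sufficiently small multiple of $t^{-4}$ is an adequate accuracy for Theorems 3 and 4.

CFK derive their linear rate for general oracles with accuracy $\epsilon$ for $f_t/\eta$, that is, with $\tau=\eta\epsilon$. The additive term in (9) is then at most
$$\frac{\max\{11\epsilon,\ 22\max_iD_i\sqrt{2\eta\epsilon}\}}{C_2}\le\frac{(16+C_1)\epsilon+32\max_i\sqrt{2\eta\epsilon}\,(2D_i+3\eta)}{C_2},$$
and the right side is their additive term.

Their best-iterate statement asserts that objective accuracy $\epsilon^2$ yields an $O(\epsilon)$-Nash equilibrium, with a constant independent of the normalized payoff matrix. To see that this fails, take the payoff $\sigma xy$ on $[-1,1]^2$, with Euclidean regularizers, $\eta=\frac14$ and small $\sigma>0$. Identify $(x,y)$ with $x+\mathrm iy$, so that $F(z)=-\mathrm i\sigma z$. Let
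$$z^0=z^1=\tfrac12,\qquad z^t=\tfrac12\exp(\mathrm i\eta\sigma t)\quad(t\ge2).$$
The exact proximal points are $z^0$, then $(1+2\mathrm i\eta\sigma)z^1$, and then $z^t+\mathrm i\eta\sigma(2z^t-z^{t-1})$ for $t\ge2$. Each is interior and lies within $O(\sigma^2)$ of the corresponding iterate, uniformly in $t$. The sequence is therefore admissible with objective accuracy $\epsilon^2$ for some $\epsilon=O(\sigma^2)$. Yet $\xi(z^t)=\sigma(|x^t|+|y^t|)\ge\sigma/2$ for every $t$, which is not $O(\epsilon)$ as $\sigma\to0$.
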